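\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\EW}{\mathbf{EW}}
\newcommand{\WE}{\mathbf{WE}}
\newcommand{\NE}{\mathbf{NE}}
\newcommand{\NW}{\mathbf{NW}}
\newcommand{\SE}{\mathbf{SE}}
\newcommand{\SW}{\mathbf{SW}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\sign}{sign}

\title{Sturm 3-balls: a short passage from attractors\\
to Thom-Smale complexes and meanders}
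\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dissipative parabolic equations
\[ u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1, \]
with Neumann boundary conditions and hyperbolic equilibria, whose global
attractor is one closed 3-cell. Fiedler and Rocha proved that the
Thom-Smale complex of such an attractor is a \emph{3-cell template}, and
that every abstract 3-cell template defines a \emph{3-meander template}.
We give a short proof of both theorems.

On the geometric side, the main issue is an overlap of faces along two
meridians. We derive it from a single zero number, without any criterion
for the existence of heteroclinic orbits.

On the combinatorial side, the main issue is that a certain curve has no
self-intersections. We draw that curve, by gluing the Eastern hemisphere
on top of the Western one. No case analysis of arcs is needed, and the
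theory of planar Sturm attractors is not used.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Let $f\in C^2$ be such that the equation
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,\qquad u_x=0\ \text{ at }x=0,1,
\end{equation}
generates a dissipative semiflow on a phase space $X\subseteq C^1[0,1]$.
Its global attractor $\mathcal A$ is known as a \emph{Sturm global
attractor}. Throughout, all equilibria are hyperbolic. They form a finite
set $\mathcal E$, of cardinality $N$. The rest of $\mathcal A$ consists
of heteroclinic orbits $v\leadsto\tilde v$ between equilibria. The
\emph{Morse index} $i(v)$ is the dimension of the unstable manifold
$W^u(v)$. Equilibria of index $0,1,2$ are called sinks, saddles and
sources.

The basic tool is the \emph{zero number} $z(\varphi)$, the number of
strict sign changes of a profile $\varphi\not\equiv0$. For differences of
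solutions it cannot increase with time \cite{An88}. The \emph{signed}
zero number $z(\varphi)=j_\pm$ records, in addition, that
$\pm\varphi(0)>0$. Inequalities such as $v<w$ between profiles are meant
pointwise on $[0,1]$.

Sturm attractors have a combinatorial and a geometric description. Fusco
and Rocha \cite{FuRo91} compared the orders of the equilibria at $x=0$
and at $x=1$. Fiedler and Rocha showed that the resulting permutation
determines all heteroclinic connections \cite{FiRo96}, and characterized
these permutations as dissipative Morse meanders \cite{FiRo99}. They also
showed that the unstable manifolds are the open cells of a regular cell
complex, the \emph{Thom-Smale complex} \cite{FiRo14,FiRo15}. Here
$\tilde v$ lies in the boundary of the cell $W^u(v)$ exactly if
$v\leadsto\tilde v$; see \cite{He85}. For planar attractors the two
descriptions were matched in \cite{FiRo08,FiRo09}.

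Our subject is the next case, treated in \cite{FiRo18a}. A \emph{Sturm
3-ball} is an attractor
\[ \mathcal A=\clos W^u(\cO),\qquad i(\cO)=3 . \]
Let $\{\cO\}=W^0\subset W^1\subset W^2\subset W^3=W^u(\cO)$ be the fast
unstable manifolds. Let $\varphi_j$ be the Sturm-Liouville eigenfunctions
at $\cO$, with $z(\varphi_j)=j_+$. The set $W^{j+1}\setminus W^j$ has two
halves $W^{j+1}_\pm$, whose orbits leave $\cO$ in the directions
$\pm\varphi_j$. By the Schoenflies theorem of \cite{FiRo15}, the set
$\Sigma^j:=\clos W^{j+1}\setminus W^{j+1}$ is a $j$-sphere, and
\begin{equation}\label{hemi}
\Sigma^j=\Sigma^{j-1}\,\dot\cup\,\Sigma^j_-\,\dot\cup\,\Sigma^j_+\,,
\qquad \Sigma^j_\pm\subseteq\clos W^{j+1}_\pm\,,\qquad j=0,1,2 .
\end{equation}
Here $\Sigma^{-1}=\emptyset$, the \emph{hemispheres} $\Sigma^j_\pm$ are
open $j$-disks, and the inclusion expresses the sign convention. We use
the geographic names
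\begin{equation}\label{geo}
(\Sigma^0_-,\Sigma^0_+)=(\bN,\bS),\qquad
(\Sigma^1_-,\Sigma^1_+)=(\EW,\WE),\qquad
(\Sigma^2_-,\Sigma^2_+)=(\bW,\bE).
\end{equation}

The two notions of template, both from \cite{FiRo18a}, do not refer to
the PDE. In a regular cell complex we denote a cell and its barycenter by
the same symbol. Cells of dimension $0,1,2$ are vertices, edges and
faces. An orientation of the edges is \emph{bipolar}, from $\bN$ to
$\bS$, if it has no directed cycle, $\bN$ is the only vertex without
incoming edges, and $\bS$ is the only vertex without outgoing edges.

\begin{defi}\label{def:cell}
A \emph{3-cell template} is a finite regular cell complex $\cC$ with the
following structure.
\begin{itemize}
\item[(i)] $\cC$ is the closure of one 3-cell $\cO$.
\item[(ii)] Its edges carry a bipolar orientation from $\bN$ to $\bS$.
Two directed paths from $\bN$ to $\bS$ are given which meet only at these
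poles. With the poles removed, they are the \emph{meridians} $\EW$ and
$\WE$. The two paths cut the boundary sphere into open hemispheres $\bW$
and $\bE$.
\item[(iii)] No edge in $\bW$ starts on a meridian, and no edge in $\bE$
ends on a meridian.
\item[(iv)] Let $\NW,\NE$ be the faces in $\bW$ at the first edges of
$\EW,\WE$, respectively. Let $\SE,\SW$ be the faces in $\bE$ at the last
edges of $\EW,\WE$. Then some edge $\alpha$ of $\EW$ borders both $\NW$
and $\SE$, and some edge $\beta$ of $\WE$ borders both $\NE$ and $\SW$.
\end{itemize}
\end{defi}

A \emph{meander} is a simple plane curve, running from the far Southwest
to the far Northeast, which meets the horizontal axis in $N$ transverse
crossings. Let $h_0$ list the crossings along the curve, and $h_1$ along
the axis. The meander permutation is $\sigma=h_0^{-1}\circ h_1$. We write
$v<_\iota\tilde v$ if $v$ comes before $\tilde v$ in $h_\iota$. The
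\emph{Morse numbers} are given by $i_{h_0(1)}=0$ and
\begin{equation}\label{morse}
i_{\tilde v}=i_v+(-1)^{m+1}\sign\bigl(h_1^{-1}(\tilde v)-h_1^{-1}(v)\bigr),
\qquad v=h_0(m),\quad \tilde v=h_0(m+1).
\end{equation}
A \emph{Sturm meander} is dissipative, $\sigma(1)=1$ and $\sigma(N)=N$,
and Morse, $i_v\ge0$ for all $v$. Its first and last crossings are the
poles $\bN$ and $\bS$. The $\bN$-\emph{polar $h_\iota$-serpent} is the
longest initial segment of $h_\iota$ with Morse numbers in $\{0,1\}$. The
$\bS$-polar one is the longest such final segment. A serpent is
\emph{terminated} by the adjacent entry of $h_\iota$. Its \emph{polar
arc} joins the pole to the $h_\iota$-neighbor of the pole.

\begin{defi}\label{def:meander}
A \emph{3-meander template} is a Sturm meander such that, for
$\iota=0,1$:
\begin{itemize}
\item[(i)] one crossing $\cO$ has Morse number $3$, and all others have
Morse number at most $2$;
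\item[(ii)] the $\bN$-polar $h_\iota$-serpent meets the $\bS$-polar
$h_{1-\iota}$-serpent;
\item[(iii)] in the order $h_{1-\iota}$, the crossing $\cO$ lies between
the ends of the polar arc of either polar $h_\iota$-serpent;
\item[(iv)] the two $h_\iota$-neighbors of $\cO$ have Morse number $2$
and terminate the two polar $h_{1-\iota}$-serpents.
\end{itemize}
\end{defi}

The main result of \cite{FiRo18a} is the pair of implications
\begin{equation}\label{main}
\text{Sturm 3-ball}\ \Longrightarrow\ \text{3-cell template}
\ \Longrightarrow\ \text{3-meander template}.
\end{equation}
They are theorems~4.1 and~5.2 there, and we prove them under the same
numbers. The converse passage of \cite{FiRo18b} is not our concern. The
later papers \cite{FiRo18b,FiRo18c} quote \eqref{main}, and
\cite{FiRo20,RoFi20} identify the boundary neighbors of equilibria in any
dimension. We know of no second proof of \eqref{main}.

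The original proof has two long parts. For the overlap property
\ref{def:cell}(iv), it identifies the boundary neighbors of $\cO$ with
the four polar faces. This takes five successive claims and Wolfrum's
connection criterion \cite{Wo02}, and is followed by an argument on
nested shooting arcs. We also use a boundary neighbor $p$ of $\cO$, but
never locate its cell. Failure of overlap would put $p$ below an Eastern
equilibrium, whereas the two profiles must cross twice.

For the meander property, the original proof applies the planar theory of
\cite{FiRo08,FiRo09} to each hemisphere, and then excludes conflicting
arcs case by case. We instead cut both hemispheres at the overlap edges
$\alpha,\beta$ and glue them into one disk. In that disk the meander and
its axis are visible as two simple curves. This construction and the
overlap argument are the contributions of the present paper.

Several other ingredients have precedents. The planar paths of
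section~\ref{sec2}, and their meander property, are due to Fiedler and
Rocha \cite{FiRo09}. Such total orders on the vertices, edges and faces
of a bipolar plane graph were used earlier by Tamassia and Preparata
\cite{TaPr90}; see also the interface path of \cite{KMSW19}.
Proposition~\ref{prop:z} is a 3-ball version of
\cite[proposition~3.1]{FiRo18a}, and its blocking argument goes back to
\cite{BrFi89}. Our proof of theorem~\ref{thm:A}(iii) is essentially the
original one. Our gluing is related to the ``scoops'' of
\cite{FiRo18a,FiRo18b}, which go in the opposite direction, from the
3-meander to one hemisphere.

All these ingredients are proved below. We quote only the cell structure
described above, which is needed to state \eqref{main}, two elementary
facts (P1), (P2) on plane graphs, and the classical Sturm properties
(S1)--(S3).

Section~\ref{sec2} treats bipolar disks, and section~\ref{sec3} treats
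zero numbers. The two implications \eqref{main} are proved in
sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} illustrates the
construction.

\section{Planar bipolar disks}\label{sec2}

A \emph{bipolar disk} $D$ is a regular cell decomposition of a closed
disk, with a bipolar orientation whose poles lie on $\partial D$. We
picture $\bN$ on top and edges pointing downwards. ``Left'' and ``right''
refer to this picture. The following facts are standard; see
\cite{TaTo86,FMR95} or \cite[section~1.2]{KMSW19}.
\begin{itemize}
\item[(P1)] Around each vertex, the incoming edges are consecutive, and
so are the outgoing edges. Each group is thus ordered from left to right.
\item[(P2)] The boundary of each face, and of $D$, consists of two
directed paths with the same start and the same end: the \emph{left side}
and the \emph{right side}.
\end{itemize}
In particular, an edge is either the rightmost incoming edge of its head,
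or the last edge of the left side of a face, but not both. Likewise, it
is either the leftmost outgoing edge of its tail, or the first edge of
the right side of a face, but not both.

\begin{defi}\label{def:planar}
A \emph{planar pair} $(h_0,h_1)$ consists of two lists of all cells of
$D$, from $\bN$ to $\bS$, with the following steps. The list $h_0$ passes
through each face from the last edge of its left side to the first edge
of its right side. The list $h_1$ does the same with left and right
exchanged. Every other step leads from a vertex to an outgoing edge, or
from an edge to its head.
\end{defi}

\begin{lem}\label{lem:order}
A bipolar disk has exactly one planar pair. For every edge $e$, and all
edges $\ell$ and $r$ on the left and right side of a face $F$, it
satisfies
\begin{equation}\label{order}
\tail e<_\iota e<_\iota\head e,\qquad
\ell<_0F<_0r,\qquad r<_1F<_1\ell .
\end{equation}
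\end{lem}

\begin{proof}
By reflection it suffices to treat $h_0$. Definition~\ref{def:planar}
forces the successor $\tau$ of each cell other than $\bS$:
\begin{itemize}
\item a face goes to the first edge of its right side;
\item a vertex goes to its leftmost outgoing edge;
\item an edge goes to its head if it is the rightmost incoming edge
there, and otherwise to the face on its right.
\end{itemize}
By the two alternatives above, $\tau$ is a bijection from the cells other
than $\bS$ to the cells other than $\bN$. Write $a\prec b$ if iteration
of $\tau$ leads from $a$ to $b$.

We claim $e\prec\head e$ for every edge. Order the vertices compatibly
with the orientation. We use induction on the head of $e$ and, for a
fixed head, from right to left. If $e$ is rightmost, then
$\tau e=\head e$. Otherwise $\tau e=F$ is a face, with right side
$r_1,\dots,r_q$. For $j<q$, the head of $r_j$ is earlier than $\head e$,
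and its successor is $r_{j+1}$. The edge $r_q$ has the same head as $e$
and lies further right. The induction hypothesis therefore gives
\[ e\prec F\prec r_1\prec\dots\prec r_q\prec\head e , \]
and the claim follows.

Hence every vertex other than $\bS$ leads to a later vertex, and every
cell leads to $\bS$. Since $\tau$ is injective, the cells form one list,
which starts at $\bN$. We have also shown $e<_0\head e$ and $F<_0r$. A
half turn of the picture, with all edges reversed, replaces $\tau$ by
$\tau^{-1}$. This gives $\tail e<_0e$ and $\ell<_0F$.
\end{proof}

We now draw the planar pair. In the barycentric subdivision of $D$, four
triangles meet at the barycenter of an edge $e$. They are \emph{upper} or
\emph{lower}, as they contain the tail or the head of $e$, and they lie
to the left or right of $e$. If $e$ has no face on one side, we use the
two halves of $e$ in place of the two missing triangles. Every step of
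$h_0$ or $h_1$ enters or leaves exactly one edge $e$. Draw it as an arc
between the two barycenters, through the interior of one of these
triangles or half-edges, by the rule
\begin{equation}\label{rule}
\begin{aligned}
&h_0\text{ enters $e$ from the upper left and leaves to the lower right;}\\
&h_1\text{ enters $e$ from the upper right and leaves to the lower left.}
\end{aligned}
\end{equation}

\begin{lem}\label{lem:draw}
The curves $h_0,h_1$ drawn in this way are simple and meet only at the
barycenters. They cross at each barycenter other than $\bN,\bS$, that is,
their four ends alternate around it.
\end{lem}

\begin{proof}
Different steps use different triangles or half-edges, so their interiors
are disjoint. At an edge the ends alternate by \eqref{rule}. At a vertex,
$h_0$ arrives to the right of all incoming edges and leaves to the left
of all outgoing edges. At a face, $h_0$ arrives from the bottom of the
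left side and leaves to the top of the right side. In both cases $h_1$
follows the mirror image rule, so the ends alternate.
\end{proof}

\section{Zero numbers on hemispheres}\label{sec3}

We use three classical properties of \eqref{pde}.
\begin{itemize}
\item[(S1)] \cite{An88}. For distinct solutions, $z(u^1(t)-u^2(t))$ is
finite for $t>0$ and nonincreasing. It drops strictly at any multiple
zero, which includes any zero at $x=0$ or $x=1$.
\item[(S2)] \cite{BrFi86}. We have $z(u-v)<i(v)$ on
$W^u(v)\setminus\{v\}$, and $z(u-v)\ge i(v)$ on $W^s(v)\setminus\{v\}$.
Orbits in $W^{j+1}_\pm$ satisfy $z(u(t)-\cO)=j_\pm$ for $t$ near
$-\infty$.
\item[(S3)] \cite{FuRo91,Ro91,FiRo96}. Let $v,\tilde v$ be neighbors in
the order of the equilibria at $x=0$. Then $|i(v)-i(\tilde v)|=1$ and
$z(v-\tilde v)=\min\{i(v),i(\tilde v)\}$. If $w$ is a third equilibrium
and $w(1)$ is not between $v(1)$ and $\tilde v(1)$, then
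$z(v-w)=z(\tilde v-w)$.
\end{itemize}
Property (S3) is a single step of the usual shooting recursions for Morse
indices and zero numbers; see \cite[section~2]{RoFi20} for the formulas.

By (S1), a signed zero number $j_\pm$ can change only by dropping below
$j$. By ODE uniqueness, the difference of two distinct equilibria has
only simple zeros, and none at the boundary. Its signed zero number is
therefore stable under $C^1$-small perturbations. For $v\leadsto\tilde v$
and any third equilibrium $w$, we conclude that
\begin{equation}\label{drop}
z(v-w)=j_\pm\quad\Longrightarrow\quad
z(\tilde v-w)=j_\pm\ \text{ or }\ z(\tilde v-w)<j .
\end{equation}

By (S2), the edge of a saddle $s$ has end points $s^-<s<s^+$. We orient
it from $s^-$ to $s^+$. The case $j=0$ of \eqref{drop} gives, for every
equilibrium $w$,
\begin{equation}\label{comp}
s<w\ \Longrightarrow\ s^+\le w,\qquad\qquad
w<s\ \Longrightarrow\ w\le s^- .
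\end{equation}

Now let $\mathcal A$ be a Sturm 3-ball, so that $\cO\leadsto v$ for all
equilibria $v\ne\cO$. Only differences of profiles matter, and we
normalize $\cO\equiv0$.

\begin{prop}\label{prop:z}
Let $v,w$ be distinct equilibria other than $\cO$.
\begin{itemize}
\item[(i)] $z(v-w)\le\min\{z(v),z(w)\}$. The inequality is strict if $v$
and $w$ have the same signed zero number.
\item[(ii)] $v\in\Sigma^j_\pm$ if and only if $z(v)=j_\pm$.
\item[(iii)] $\bN<v<\bS$ unless $v$ is a pole. The poles are vertices,
and each meridian is a directed edge path from $\bN$ to $\bS$.
\end{itemize}
\end{prop}

\begin{proof}
Apply \eqref{drop} to $\cO\leadsto v$ to get $z(v-w)\le z(w)$, and then
exchange $v,w$. If the signed zero numbers agree, we may assume that
$w(0)$ lies between $0$ and $v(0)$. Then $\cO-w$ and $v-w$ have opposite
signs at $x=0$, so the drop in \eqref{drop} is strict. This proves (i).

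We make two observations. First, (S1) and (S2) along $\cO\leadsto v$ give
$i(v)\le z(v)$. Second, let $v\in\Sigma^j_\pm$. By \eqref{hemi}, some
$u\in W^{j+1}_\pm$ is so close to $v$ that both have the same signed zero
number. Following the orbit of $u$ from $t=-\infty$, we see that
\begin{equation}\label{alt}
v\in\Sigma^j_\pm\quad\Longrightarrow\quad z(v)=j_\pm\ \text{ or }\ z(v)<j .
\end{equation}
We treat $j=0,1,2$ in turn.

By \eqref{alt}, $z(\bN)=0_-$ and $z(\bS)=0_+$, so the poles are sinks. By
(i), no other equilibrium has zero number $0$. Applying \eqref{drop} to
$\cO\leadsto v$, with a pole as the third equilibrium, gives $\bN<v<\bS$.

The equilibria on $\Sigma^1_\pm$ thus have $z=1_\pm$, by \eqref{alt}, and
hence index at most $1$. So the compact invariant circle $\Sigma^1$ lies
in the 1-skeleton, and each meridian is a simple edge path between the
poles. Let $K$ consist of the poles and \emph{all} equilibria with
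$z=1_+$. By (i), $K$ is totally ordered by $<$. By \eqref{comp}, each
half-edge of $\WE$ joins two neighbors in this order. A simple path from
the minimum to the maximum of $K$, with steps between neighbors, must run
through all of $K$ in increasing order. Hence $\WE$ is directed and
contains all equilibria with $z=1_+$. The same holds for $\EW$ and $1_-$.

All equilibria with $z\le1$ are now located on $\Sigma^1$. For the
remaining ones, \eqref{alt} with $j=2$ completes the proof.
\end{proof}

\section{From Sturm 3-balls to 3-cell templates}\label{sec4}

\begin{thm}\label{thm:A}
The Thom-Smale complex of a Sturm 3-ball, with edges oriented from $s^-$
to $s^+$ and with the decomposition \eqref{geo}, is a 3-cell template.
That is:
\begin{itemize}
\item[(i)] the orientation is bipolar, from $\bN$ to $\bS$;
\item[(ii)] the meridians are disjoint directed paths from $\bN$ to
$\bS$;
\item[(iii)] at vertices on the meridians, edges in $\bW$ are incoming
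and edges in $\bE$ are outgoing;
\item[(iv)] $\NE$ and $\SW$ share an edge of $\WE$, and $\NW$ and $\SE$
share an edge of $\EW$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Profiles increase along directed paths. So there are no directed
cycles, no edge enters $\bN$, and no edge leaves $\bS$. Let $v\ne\bN$ be
a sink, and let $s$ be its lower neighbor at $x=0$. By (S3), $s$ is a
saddle and $s<v$. Then $s<s^+\le v$ by \eqref{comp}, and adjacency at
$x=0$ forces $s^+=v$. So $v$ has an incoming edge. In the same way, every
sink other than $\bS$ has an outgoing edge.

(ii) This is proposition~\ref{prop:z}(iii).

(iii) By proposition~\ref{prop:z}(ii), the signs of an equilibrium at
$x=0$ and $x=1$ are
\begin{equation}\label{signs}
\bW:\ (-,-),\qquad \bE:\ (+,+),\qquad \WE:\ (+,-),\qquad \EW:\ (-,+).
\end{equation}
A meridian vertex $b$ therefore exceeds any saddle $s\in\bW$ at one
boundary point. If $b$ is an end point of that edge, it must be $s^+$.
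For $s\in\bE$ it must be $s^-$.

(iv) The reflection $x\mapsto1-x$ exchanges the meridians and preserves
$\bN,\bS,\bW,\bE$. So we only consider $\WE$. We claim that, for saddles
$s\in\bW$ and $e\in\bE$,
\begin{equation}\label{sep}
s^+,\,e^-\in\WE\quad\Longrightarrow\quad e^-<s^+ .
\end{equation}

Let $p$ be the lower neighbor of $\cO$ at $x=0$. By (S3), $p$ is a source
with $z(p)=2_-$. Hence
\[ s(0)<p(0)<0<s^+(0). \]
Proposition~\ref{prop:z}(i) gives $z(p-s)\le1$ and $z(p-s^+)\le1$. For
either pair, equal order at $x=0$ and $x=1$ therefore implies pointwise
order. If $s(1)<p(1)$, we get $s<p$, and so $s^+\le p$ by \eqref{comp}.
This is false at $x=0$. Hence $p(1)<s(1)<s^+(1)$, and therefore $p<s^+$.

If \eqref{sep} fails, the total order on $\WE$ now gives
\[ p<s^+\le e^-<e,\qquad\text{and so}\qquad z(p-e)=0 . \]
But $p(1)<0<e(1)$ by \eqref{signs}. Thus (S3), for the neighbors $p$ and
$\cO$, gives $z(p-e)=z(\cO-e)=2$. This contradiction proves \eqref{sep}.

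By (iii) and \eqref{sep}, some edge $\beta$ of $\WE$ comes after all
vertices of $\WE$ that meet an edge of $\bE$, and before all those that
meet an edge of $\bW$. A single face therefore borders $\WE$ on the
Western side, from $\bN$ up to and including $\beta$. This face is $\NE$.
In the same way, $\SW$ borders $\WE$ on the Eastern side from $\beta$ to
$\bS$. So both faces contain $\beta$ in their boundary.
\end{proof}

\section{From 3-cell templates to 3-meander templates}\label{sec5}

In this section $\cC$ is any abstract 3-cell template. Its closed
hemispheres are bipolar disks. Indeed, a vertex in an open hemisphere
keeps all its edges, and a meridian vertex keeps its two meridian edges.
We draw \emph{both} disks with $\bN$ on top, $\EW$ on the left and $\WE$
on the right. Let $(h_0^\bW,h_1^\bW)$ and $(h_0^\bE,h_1^\bE)$ be their
planar pairs. Seen from outside the sphere, one of the two disks appears
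mirrored. This is why \cite{FiRo18a} speaks of an SZ-pair in $\bW$ and a
ZS-pair in $\bE$.

\begin{defi}\label{def:szs}
An \emph{SZS-pair} consists of two lists $h_0,h_1$ of all cells of $\cC$,
such that $h_\iota$ restricts to $h_\iota^\bW$ on $\clos\bW$ and to
$h_\iota^\bE$ on $\clos\bE$. Moreover, $\NE,\cO,\SE$ are consecutive in
$h_0$, and $\NW,\cO,\SW$ are consecutive in $h_1$, in these orders.
\end{defi}

\begin{thm}\label{thm:B}
Every 3-cell template has exactly one SZS-pair. Its permutation
$\sigma=h_0^{-1}\circ h_1$ is that of a Sturm meander, and this meander
is a 3-meander template. The Morse number of each cell is its dimension.
\end{thm}

Two symmetries preserve the definitions. The \emph{reflection} exchanges
the meridians, and exchanges $h_0$ with $h_1$. The \emph{half turn}
reverses all edges and both lists, and exchanges $\bN$ with $\bS$, $\bW$
with $\bE$, and $\EW$ with $\WE$.

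Fix overlap edges $\alpha,\beta$ as in definition~\ref{def:cell}(iv).
Write the cells of $\EW$ and $\WE$, from North to South, as words
\[ A=A'\,\alpha\,A'',\qquad B=B'\,\beta\,B'' . \]

\begin{lem}\label{lem:words}
There are words $X_0,X_1,Y_0,Y_1$ such that
\begin{equation}\label{four}
\begin{aligned}
h_0^\bW&=\bN\,A'\alpha\,X_0\,B\,\bS, &\qquad
h_0^\bE&=\bN\,A\,Y_0\,\beta B''\,\bS,\\
h_1^\bW&=\bN\,B'\beta\,X_1\,A\,\bS, &
h_1^\bE&=\bN\,B\,Y_1\,\alpha A''\,\bS .
\end{aligned}
\end{equation}
They have the following properties:
\[
\begin{array}{llll}
X_0\text{ lists }\bW\cup A'', &\text{has first face }\NW, &\text{and ends with }\NE;\\
X_1\text{ lists }\bW\cup B'', &\text{has first face }\NE, &\text{and ends with }\NW;\\
Y_0\text{ lists }\bE\cup B',  &\text{has last face }\SW,  &\text{and starts with }\SE;\\
Y_1\text{ lists }\bE\cup A',  &\text{has last face }\SE,  &\text{and starts with }\SW.
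\end{array}
\]
The SZS-pair exists, is unique, and is given by
\begin{equation}\label{szs}
\begin{aligned}
h_0&=\bN\;A'\alpha\;X_0\;\cO\;Y_0\;\beta B''\;\bS,\\
h_1&=\bN\;B'\beta\;X_1\;\cO\;Y_1\;\alpha A''\;\bS .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By symmetry it suffices to consider $h_0^\bW$ and $h_0$. By
definition~\ref{def:cell}(iii), a meridian vertex has only one outgoing
edge in $\clos\bW$, the next edge of its meridian.

The left side of $\NW$ is therefore an initial part of $\EW$, and it
contains $\alpha$. By the successor rule, $h_0^\bW$ runs from $\bN$ down
this side and then enters $\NW$. Next, the first edge of $\WE$ is the
first edge of the right side of $\NE$, so it is the successor of $\NE$.
No edge of $\WE$ has a face on its right. From there on, $h_0^\bW$ thus
follows $\WE$ to $\bS$. This proves the claims on $h_0^\bW$ and $X_0$.

By \eqref{order}, the cells of $A''$ appear in $X_0$ in their meridian
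order, and so do the cells of $B'$ in $Y_0$. Hence the word $h_0$ in
\eqref{szs} has the required restrictions. Conversely, in any SZS-pair,
the word $\bN A'\alpha X_0$ must precede $\cO$, because it ends with
$\NE$. The word $Y_0\beta B''\bS$ must follow $\cO$, because it starts
with $\SE$. These two words contain all cells except $\cO$, which proves
uniqueness.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (N) at (0,2.1);  \coordinate (S) at (0,-2.1);
\coordinate (a) at (-3,0);   \coordinate (b) at (3,0);
\coordinate (O) at (0,0);
\coordinate (E) at (0,1.1);  \coordinate (W) at (0,-1.1);
\draw[dotted] (a)--(b);
\draw[red,thick] (N)--(a)--(W) to[out=60,in=-60] (O)
   to[out=120,in=240] (E)--(b)--(S);
\draw[blue,thick,dashed] (N)--(b)--(W) to[out=120,in=240] (O)
   to[out=60,in=-60] (E)--(a)--(S);
\foreach \p in {N,S,a,b,O,E,W} \fill (\p) circle (1.8pt);
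\node[above] at (N) {$\bN$};   \node[below] at (S) {$\bS$};
\node[left] at (a) {$\alpha$}; \node[right] at (b) {$\beta$};
\node[above] at (E) {$\bE$};   \node[below] at (W) {$\bW$};
\node at (0.5,0.22) {$\cO$};
\end{tikzpicture}
\caption{\emph{The gluing in lemma~\ref{lem:meander}, for hemispheres
with one face each and meridians with one edge each. The curve $h_0$ is
solid, $h_1$ is dashed, and the seam is dotted. For any template, the
three crossings on the seam look the same as here.}}
\label{fig}
\end{figure}

\begin{lem}\label{lem:meander}
The lists \eqref{szs} are the two orders of a meander.
\end{lem}

\begin{proof}
Take separate copies of the two closed hemispheres, and draw their planar
pairs as in lemma~\ref{lem:draw}. See figure~\ref{fig} for what follows.

\emph{The Western disk.} Keep the pieces $\alpha X_0$ and $\beta B''\bS$
of $h_0^\bW$, and the pieces $\beta X_1$ and $\alpha A''\bS$ of
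$h_1^\bW$. Also keep the two steps which leave $X_0$ and $X_1$. Erase all
other steps. The two extra steps lead from $\NE$ and $\NW$ to the first
edges of $\WE$ and $\EW$. By \eqref{rule} they run in two triangles with
corner $\bN$. Redirect them, within these triangles, to end at that
corner, and rename the corner $\cO$.

Every cell of $\bW\cup A''\cup B''$ still has its four ends, in the same
cyclic order. The upper boundary arc, from $\alpha$ through $\cO$ to
$\beta$, now meets the drawing only at these three points. At each of
them two ends remain, \emph{$h_1$ on the left and $h_0$ on the right}. At
$\alpha$ and $\beta$ this is rule \eqref{rule}. At $\cO$ it holds because
$h_1$ uses the triangle next to $\EW$, and $h_0$ the triangle next to
$\WE$.

\emph{The Eastern disk.} Apply the half turn to this construction. We
keep $\bN A'\alpha$ and $Y_0\beta$ of $h_0^\bE$, and $\bN B'\beta$ and
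$Y_1\alpha$ of $h_1^\bE$. The steps into $Y_0$ and $Y_1$ are redirected
to start at the corner $\bS$, which is renamed $\cO$. Every cell of
$\bE\cup A'\cup B'$ keeps its four ends. The lower boundary arc meets the
drawing only at $\alpha,\cO,\beta$. At each of these points two ends
remain, \emph{$h_0$ on the left and $h_1$ on the right}.

\emph{The gluing.} Identify the lower arc of the Eastern disk with the
upper arc of the Western disk, matching $\alpha,\cO,\beta$. The result is
a disk with $\bN$ and $\bS$ on its boundary. The pieces join up to form
exactly the two words \eqref{szs}. At the three seam points the four ends
alternate. So $h_0$ and $h_1$ are simple curves from $\bN$ to $\bS$. They
meet once for each cell of $\cC$, and they cross at every meeting point
other than the poles.

Place the disk in the plane. Extend $h_1$ to infinity, outside the disk,
and straighten it to the horizontal axis by the Jordan--Schoenflies
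theorem. The steps of $h_0$ then lie in the two half-planes alternately.
We may assume the first one lies above the axis. Steps in the same
half-plane are disjoint, so their end points do not interlace, and we may
replace them by semicircles. Their number $N-1$ is even, because each
step changes the cell dimension by one. Finally, $\bN$ and $\bS$ are the
leftmost and rightmost points on the axis. We attach a tail from the
Southwest at $\bN$, and a tail to the Northeast at $\bS$, to obtain the
meander.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
By lemmas~\ref{lem:words} and~\ref{lem:meander}, the SZS-pair is unique
and defines a meander. Both lists start at $\bN$ and end at $\bS$, so the
meander is dissipative.

We check that the cell dimensions satisfy recursion \eqref{morse}. They
start at $0$ and change by one in each step. Hence
$(-1)^{m+1}=(-1)^{\dim v}$ for $v=h_0(m)$. For a step from $v$ to
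$\tilde v$ in $h_0$, the recursion therefore requires
\[
\begin{aligned}
v<_1\tilde v&\quad\text{if the two dimensions are $\{0,1\}$ or $\{2,3\}$},\\
\tilde v<_1v&\quad\text{if the two dimensions are $\{1,2\}$}.
\end{aligned}
\]
A step which avoids $\cO$ is a step of $h_0^\bW$ or $h_0^\bE$, and then
\eqref{order} gives the requirement. For the two steps at $\cO$ we need
$\NE<_1\cO<_1\SE$. This holds because $\NE\in X_1$ and $\SE\in Y_1$. So
the Morse numbers are the dimensions. In particular the meander is Sturm
and satisfies definition~\ref{def:meander}(i).

The other three properties can be read off \eqref{szs}. The $\bN$-polar
$h_0$-serpent contains $\bN A'\alpha$, and the $\bS$-polar $h_1$-serpent
contains $\alpha A''\bS$. They meet at $\alpha$. The polar arc of the
first serpent joins $\bN$ to the first edge of $\EW$. That edge belongs
to $Y_1\alpha$, and so comes after $\cO$ in $h_1$. The first serpent is
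terminated by the first face $\NW$ of $X_0$, which is the
$h_1$-predecessor of $\cO$. The two symmetries give all remaining cases
of definition~\ref{def:meander}(ii)--(iv).
\end{proof}

\section{A solid octahedron}\label{sec6}

As an illustration we take the octahedral template of
\cite[section~6]{FiRo18a}, with its labels. The vertices are $1,\dots,6$,
the edges are $7,\dots,18$, the faces are $19,\dots,26$, and $\cO=27$.
The poles are $\bN=1$ and $\bS=2$, and the meridians are $A=(10,5,14)$
and $B=(8,3,11)$. The polar faces are $\NE=19$, $\NW=20$, $\SE=21$ and
$\SW=26$. The overlap edges are $\alpha=10$ and $\beta=8$, so $A'$ and
$B'$ are empty. The words of lemma~\ref{lem:words} are
\[
\begin{aligned}
X_0&=(20,9,4,13,24,17,6,18,5,14,25,15,22,16,23,12,19), & Y_0&=(21,7,26),\\
X_1&=(19,9,4,12,23,17,6,16,3,11,22,15,25,18,24,13,20), & Y_1&=(26,7,21).
\end{aligned}
\]
Formula \eqref{szs} becomes
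\[
h_0=(1,10,X_0,27,Y_0,8,3,11,2),\qquad h_1=(1,8,X_1,27,Y_1,10,5,14,2),
\]
in agreement with the paths listed there. In the glued disk, the Eastern
cells $7,21,26$ lie above the seam, and $10,27,8$ lie on it. The Western
cells and the meridian cells $5,14,3,11$ lie below it.

\end{document}
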